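\documentclass[10pt]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb E}
\newcommand{\bU}{\mathbb U}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bN}{\mathbb N}
\newcommand{\bH}{\mathbb H}
\newcommand{\bk}{\mathbf k}
\newcommand{\cO}{\mathcal O}
\newcommand{\co}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\convex}{\mathrm{convex}}
\DeclareMathOperator{\res}{\mathbf r}
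\DeclareMathOperator{\Mat}{Mat}

\title[Interpretable fields in $T_\convex$]{Interpretable Fields in Arbitrary $T$-Convexly Valued o-minimal Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be any complete o-minimal theory of fields, and let $(\bE,\cO)$ be a model of $T$ expanded by a non-trivial $T$-convex valuation ring. We classify the infinite fields and division rings interpretable in $(\bE,\cO)$. Each is definably isomorphic to the residue field of a unique definable convex valuation ring, to the algebraic closure of that residue field, or to the quaternions over it.

When $T$ is power-bounded, the only such valuation rings are $\cO$ and $\bE$, and we recover a theorem of Halevi, Hasson and Peterzil. When $T$ is exponential, as are the theories of $\bR_{\exp}$ and $\bR_{an,\exp}$, their statement fails: there are infinitely many interpretable fields, and the theorem accounts for all of them. The proof uses no bound on the growth of definable functions.

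We also show that $T_\convex$ has uniform finiteness in all imaginary sorts, and that bi-interpretable $T$-convexly valued fields are isomorphic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Van den Dries and Lewenberg \cite{DL} introduced the theory $T_\convex$ of models of an o-minimal theory $T$ equipped with a $T$-convex valuation ring, and proved it complete and weakly o-minimal for every $T$. Most later work assumes that $T$ is power-bounded. This excludes $\bR_{\exp}$ and $\bR_{an,\exp}$, and with them the transseries and the surreal numbers as valued exponential fields. Freni \cite{F} showed that much of the valuation theory survives without this assumption. For arbitrary $T$ he classified the unary types, proved an analogue of Kaplansky's theorem, and showed that $T_\convex$ is definably spherically complete. His results concern the field sort. The present paper is about its definable quotients.

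A standard test of whether the quotients of a structure are understood is to classify the fields that it interprets. This was done in \cite{P,OPP} for o-minimal fields and in \cite{HR} for algebraically closed valued fields, in both cases with the help of elimination of imaginaries. No such help is available for $T_\convex$. The geometric sorts suffice for real closed valued fields \cite{Me}, but not once restricted analytic functions are added \cite{HHM}. Hasson and Peterzil \cite{HP}, and Halevi, Hasson and Peterzil \cite{HHP}, avoided the difficulty by a reduction to four sorts: the field $\bE$, the residue field $\bk$, the value group, and $\bE/\cO$. They proved that if $T$ is \emph{power-bounded}, then every infinite interpretable field is definably isomorphic to $\bE$, $\bE(i)$, $\bk$ or $\bk(i)$.

For exponential $T$ this is false. For every $a>\cO$ the set
\[V_a=\{x\in\bE: |x|\le\exp(ra)\text{ for some }r\in\cO\}\]
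is a definable valuation ring, and its residue field is not on the list. The method also breaks down. The value group is now isomorphic to $\bE/\cO$ and is not o-minimal. There are infinitely many definable convex subgroups, even up to scaling, and each has its own sort of cosets. A normal form for the definable cuts is known under a further growth condition on $T$ \cite{F2}, but not in general. To our knowledge, the interpretable fields have not been classified for any exponential $T$.

\subsection{Setting}

Throughout, $T$ is a complete o-minimal theory in a language $L$ extending the theory of real closed fields, and $(\bE,\cO)\models T_\convex$. Thus $\bE\models T$, and $\cO$ is a proper convex subring closed under the continuous functions $\bE\to\bE$ that are definable in $L$ without parameters. \emph{Definable} means definable in $(\bE,\cO)^{\mathrm{eq}}$ and \emph{$L$-definable} means definable in the reduct $\bE$, in both cases with parameters. A definable set in an imaginary sort is also called \emph{interpretable}.

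A convex subring $V$ of $\bE$ is a valuation ring. We write $\fm_V$ for its maximal ideal and $\bk_V=V/\fm_V$ for its residue field, which is real closed. The case $V=\bE$ is allowed and gives $\bk_\bE=\bE$. We put $\co=\fm_\cO$ and $\bk=\bk_\cO$, and we write $\res:\cO\to\bk$ for the residue map. The quaternions over $\bk_V$ are denoted by $\bH(\bk_V)$.

\subsection{Main results}

\begin{thmA}[\ref{thm:main}]\label{thm:A}
Let $F$ be an infinite division ring interpretable in $(\bE,\cO)$. Then there is a unique definable convex subring $V$ of $\bE$ such that $F$ is definably isomorphic to $\bk_V$, $\bk_V(i)$ or $\bH(\bk_V)$.
\end{thmA}

All the division rings in this list are interpretable, so the classification is complete. Its length detects Miller's dichotomy \cite{Mi} between power-bounded and exponential theories.

\begin{thmA}[\ref{cor:pb}, \ref{cor:exp}, \ref{cor:nonint}]\label{thm:B}
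If $T$ is power-bounded, then $(\bE,\cO)$ interprets exactly four infinite fields up to definable isomorphism. Otherwise it interprets infinitely many, and the real closed ones correspond bijectively to the definable convex subgroups of $(\bE,+)$ that contain $\cO$. In the second case $(\bE,\cO)$ is not interpretable in any model of $T'_\convex$ with $T'$ power-bounded.
\end{thmA}

We obtain two further results on imaginaries, again for arbitrary $T$.

\begin{thmA}[\ref{cor:uf}, \ref{cor:biint}]\label{thm:C}\leavevmode
\begin{enumerate}
\item In every definable family of interpretable sets, the finite members have bounded size.
\item If $(\bE,\cO)$ is bi-interpretable with a model $(\bE',\cO')$ of $T'_\convex$, then some isomorphism of valued fields between them preserves definability in both directions.
\end{enumerate}
\end{thmA}

Part (1) does not follow from weak o-minimality, even for valued fields; see \cite[Appendix~A]{HHP3}.

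\smallskip

The proof of Theorem~\ref{thm:A} studies a definable map from an interval to $F$ near the cut at which one of its fibres ends. A dichotomy appears there. Either the fibres are so large that all of $F$ is coded in the residue field, or they are cosets $x+G_x$ of convex subgroups. In the second case we use the addition of $F$ to show that $G_x$ is equal to a fixed group $G$ on some interval. This step replaces the missing normal form for cuts. We then develop a differential calculus on $\bE/G$, with derivatives in $\bk_V$ where $V$ is the stabilizer of $G$. Differentiating the multiplication of $F$ embeds $F$ in a matrix ring over $\bk_V$.

Several ingredients are adapted from earlier work. Reducing to a quotient of the line by means of dp-rank, and building a local group on a power of that quotient, is the strategy of \cite{HP,HHP}. Representing a ring on its tangent space comes from \cite{OPP}, and spreading smoothness by translations comes from \cite{P}. Our use of functions near the cut of $\cO$ follows \cite[Subsection~2.3]{F}.

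\subsection{Structure of the paper}

Section~\ref{sec:setup} lists the results that we quote and proves three lemmas. Section~\ref{sec:main} contains the proofs of Theorems~\ref{thm:A} and~\ref{thm:C}, followed by some questions. Sections~\ref{sec:pb} and~\ref{sec:exp} specialize to power-bounded and to exponential theories, and prove Theorem~\ref{thm:B}.

\section{Set-up}\label{sec:setup}

\subsection{Review of \texorpdfstring{$T$}{T}-convexity}

\begin{fact}[{\cite[(3.10)--(3.15)]{DL}}]\label{fact:qe}
The theory $T_\convex$ is complete and weakly o-minimal. Every definable subset of $\bE^m$ is a Boolean combination of $L$-definable sets and of sets $f^{-1}(\cO)$ with $f$ an $L$-definable function. Every $L$-elementary substructure of $\bE$ not contained in $\cO$ is an elementary substructure of $(\bE,\cO)$.
\end{fact}

By compactness, the number of convex components is bounded in every definable family of subsets of $\bE$. Compactness and the last assertion also give Skolem functions of a simple form.

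\begin{fact}[{cf.\ \cite[Section~2]{D}}]\label{fact:skolem}
For every definable $R\subseteq\bE^m\times\bE^l$ there are finitely many $L$-definable maps $f_i:\bE^m\to\bE^l$ such that every non-empty fibre $R_x$ contains some $f_i(x)$.
\end{fact}

\begin{fact}[{\cite[Section~1]{D}}]\label{fact:res}
The residue field $\bk$ is naturally a model of $T$. Every definable subset of $\bk^m$ is $L$-definable in this model, with parameters from $\bk$.
\end{fact}

\begin{fact}[\cite{OPP}]\label{fact:opp}
An infinite division ring definable in an o-minimal expansion of a real closed field $R$ is definably isomorphic to $R$, $R(i)$ or $\bH(R)$.
\end{fact}

Weakly o-minimal theories are dp-minimal \cite{DGL}, and dp-rank is subadditive \cite{KOU}. We use only the following consequence.

\begin{fact}\label{fact:dp}
Let $Y$ be a definable image of a definable subset of $\bE^n$. Then no product of $n+1$ infinite interpretable sets has a definable injection into $Y$.
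\end{fact}

A cut of $\bE$ is \emph{irrational} if both sides are non-empty, the left side has no maximum, and the right side has no minimum. The \emph{upper edge} of a convex set is the cut just above it. The upper edge of a non-zero proper convex subgroup $G$ is irrational, and we write $w>G$ when $w$ lies above it. As in \cite{F}, the upper edge of $\cO$ is called the \emph{special cut}.

\begin{remark}\label{rmk:persist}
Two consequences of o-minimality will be used repeatedly.
\begin{enumerate}
\item If an $L$-definable condition holds on a segment adjacent to an irrational cut, then it holds on an interval that crosses the cut. We say that it \emph{persists} across the cut.
\item A continuous $L$-definable function on a closed bounded set attains its bounds. So if it takes all its values in a convex set, or all outside a symmetric convex set, then it does so uniformly.
\end{enumerate}
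\end{remark}

\subsection{Some technical lemmas}

A \emph{box} is a product of closed bounded intervals with non-empty interior. A \emph{part} of a box $B$ is a box $B'\subseteq B$ such that, for some $N\in\bN$, each side of $B'$ is at least $1/N$ times as long as the corresponding side of $B$.

\begin{lemma}\label{lem:grid}
Let $B\subseteq\bE^m$ be a box.
\begin{enumerate}
\item Given finitely many definable sets, some part of $B$ is, for each of them, either contained in it or disjoint from it.
\item If $R$ is definable and $R_x\ne\emptyset$ for all $x\in B$, then on some part of $B$ there is an $L$-definable $C^2$ map $f$ with $f(x)\in R_x$.
\end{enumerate}
\begin{proof}
(1) We use induction on $m$. A part of a part is a part, so in the inductive step it suffices to treat one set $X$. Choose $K$ such that, for all $x\in\bE^{m-1}$, the line $\bE$ splits into at most $K$ convex sets, each inside or outside $X_x$. Choose $K$ disjoint parts of the last side of $B$. For every $x$, one of them is inside or outside $X_x$. This covers $\bE^{m-1}$ by $2K$ definable sets. By induction, one of these contains a part of the base of $B$.

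(2) By Fact~\ref{fact:skolem} and (1), a single $L$-definable map $f$ works on some part. By cell decomposition and (1), a further part lies in an open cell on which $f$ is $C^2$.
\end{proof}
\end{lemma}

The next lemma is a variant of \cite[Lemma~2.23]{F}. For an $L$-definable function $f:\bE\to\bE$, put
\[W(f)=\{(\res t,\res f(t)): t\in\cO,\ f(t)\in\cO\}\subseteq\bk^2.\]

\begin{lemma}\label{lem:germ}
Let $f_1,f_2$ be $L$-definable functions that map a final segment of $\cO$ into $\cO$. If $W(f_1)=W(f_2)$, then $f_1(t)-f_2(t)\in\co$ for all $t$ in an interval crossing the special cut.
\begin{proof}
On a final segment of $\cO$, the derivative $f_j'$ is continuous and lies either always in $\cO$ or always outside $\cO$. The second case would give $f_j(t+1)-f_j(t)\notin\cO$. So $f_j'(t)\in\cO$, and $\res f_j(t)$ depends only on $\res t$, for large $t\in\cO$. Hence $f_1(t)-f_2(t)\in\co$ for these $t$, and in particular $|f_1(t)-f_2(t)|<1/t$. This inequality persists across the special cut, and beyond it $1/t\in\co$.
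\end{proof}
\end{lemma}

\begin{lemma}\label{lem:subring}
A definable subring of $\bE$ that contains $\bQ$ contains $[0,1]$. A definable convex subring of $\bE$ contains $\cO$.
\begin{proof}
In the first case some convex component contains two rationals $q<q'$. So the subring contains $[0,q'-q]$, and hence $[0,1]$. A definable convex subring $V\subsetneq\cO$ would have as its residue image a bounded definable subset of $\bk$ with no supremum, contrary to Fact~\ref{fact:res}.
\end{proof}
\end{lemma}

\section{Main results}\label{sec:main}

The existence of a definable isomorphism given by fixed formulas is a first-order statement about parameters, so it descends from elementary extensions. A bound on the finite members of a family descends as well. We therefore assume, until the end of Subsection~\ref{ssec:tangent}, that $(\bE,\cO)$ is $|T|^+$-saturated.

\subsection{Curves in interpretable sets}

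\begin{definition}
A \emph{curve} in an interpretable set $Y$ is a definable map $\gamma:I\to Y$ on a closed bounded interval, with infinite image and convex fibres. We write $x\sim y$ for $\gamma(x)=\gamma(y)$, and $C(x)$ for the class of $x$.
\end{definition}

\begin{lemma}\label{lem:curve}
Every infinite interpretable set $Y$ has a curve.
\begin{proof}
Let $n$ be least such that some definable map $\pi$ from a subset of $\bE^n$ to $Y$ has infinite image. Suppose that $n>1$. Then every line parallel to the last axis has finite image, of bounded size by saturation. Skolem functions give finitely many maps on subsets of $\bE^{n-1}$ whose images cover that of $\pi$. This contradicts minimality, so $n=1$.

Assign to $x$ the position of its convex component among the components of $\pi^{-1}(\pi(x))$. This definable function takes finitely many values, so it is constant on a definable convex set with infinite image. On that set $\pi$ has convex fibres. By saturation, the set contains a closed interval with infinite image.
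\end{proof}
\end{lemma}

Let $t_0\in\cO$ and $t_1>\cO$. The special cut divides $[t_0,t_1]$ into two \emph{sides}. If $S$ is a side and $t\in S$, then $S_t$ denotes the set of elements of $S$ lying between $t$ and the cut.

\begin{lemma}\label{lem:edge}
Let $\gamma:I\to Y$ be a curve that is not injective on any interval. Then there are $t_0\in\cO$, $t_1>\cO$, a continuous strictly monotone $L$-definable map $\varphi:[t_0,t_1]\to I$, and a side $S$, such that $\gamma\varphi(S_t)$ is infinite for all $t\in S$.
\begin{proof}
The endpoints of classes form a definable set. It is finite, since $\gamma$ would be injective on any interval contained in it. So all but finitely many classes have an irrational upper edge. We shall restrict $x$ several times to a closed subinterval $J$ of $I$ that meets infinitely many classes. By weak o-minimality and saturation, any definable condition on $x$ can be made constant in this way. First arrange that $C(x)$ has an irrational upper edge for all $x\in J$.

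Let $b$ realize the special cut in an $L$-elementary extension $\bU$ of $\bE$. By Fact~\ref{fact:qe}, the set $\{(x,y)\in I^2:y<x\text{ or }y\sim x\}$ is the trace on $\bE^2$ of a formula $\psi(b,x,y)$, with $\psi$ an $L$-formula over $\bE$. Conversely, all traces of this kind are definable, since such a formula holds at $b$ exactly when it holds at all large $t\in\cO$. By cell decomposition there are finitely many $L$-definable functions $g(t,x)$ such that, for each $x\in J$, one of the elements $g(b,x)$ realizes the upper edge of $C(x)$.

Shrinking $J$, we may assume that a single $g$ serves for all $x\in J$. We may also assume that $\{b\}\times J(\bU)$ lies in an open $L$-definable cell on which $g$ is $C^1$ and $\partial g/\partial t$ has constant sign. This cell contains $[t_0,t_1]\times J$ for some $t_0\in\cO$ and $t_1>\cO$. The sign is non-zero because $g(b,x)\notin\bE$. Thus there is a side $S$, independent of $x\in J$, such that
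\[g(t,x)>C(x)\iff t\in S.\]

Fix $x_0\in J$ whose class $C$ is neither the first nor the last one to meet $J$, and put $\varphi(t)=g(t,x_0)$. Shrink $[t_0,t_1]$ so that $\varphi$ takes values in $J$ and $\varphi(t)\in C$ for $t\notin S$. Let $s\in S$. For $t\notin S$, the element $g(t,\varphi(t))$ lies below the upper edge of $C$, so
\[g(t,\varphi(t))<\varphi(s).\]
This inequality persists, so it holds for some $t\in S_s$. For that $t$ it gives $C(\varphi(t))<\varphi(s)$. Hence $\gamma\varphi$ is not constant on any $S_s$. Since its fibres are convex, it takes infinitely many values on each $S_s$.
\end{proof}
\end{lemma}

\begin{corollary}\label{cor:uf}
In a definable family of interpretable sets, the finite members have bounded size.
\begin{proof}
Otherwise, by saturation, the family has an infinite member $Y$ in which every definable linear order on a non-empty definable subset has both extremes. Let $\gamma$ be a curve in $Y$. If $\gamma$ is injective on an open interval, then the image of that interval is a counterexample. If not, the set $\gamma\varphi(S)$ of Lemma~\ref{lem:edge} is one.
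\end{proof}
\end{corollary}

\subsection{A dichotomy for division rings}

From now on $F$ is an infinite interpretable division ring, and $\pi:X\to F$ is a definable surjection with $X\subseteq\bE^n$.

\begin{proposition}\label{prop:dichotomy}
Either $F$ is definably isomorphic to $\bk$, $\bk(i)$ or $\bH(\bk)$, or there is a curve $[0,1]\to F$ for which $x\sim y$ implies $x-y\in\co$.
\begin{proof}
Let $\gamma$ be a curve in $F$. If it is injective on an interval, then rescaling that interval gives the second alternative. Otherwise take $\varphi$ and $S$ from Lemma~\ref{lem:edge}, and put $\eta=\gamma\varphi$. Let $Z$ be the set of $t\in[t_0,t_1]$ such that $\eta$ is not constant on $(t+\co)\cap[t_0,t_1]$.

Suppose that $Z$ contains an interval of length $r\in\cO\setminus\co$. Two points of this interval in the same fibre of $\eta$ differ by an element of $\co$, since otherwise the fibre would contain the $\co$-coset of their midpoint. Rescaling gives the second alternative again. So we may assume that $Z$ lies in finitely many cosets of $\co$. After shrinking $[t_0,t_1]$ we then have
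\begin{equation}\label{eq:large}
u,u'\in S,\ u-u'\in\co\ \Longrightarrow\ \eta(u)=\eta(u').
\end{equation}
We show that in this case $F$ is coded in $\bk$.

Fix $t\in S$. Choose $\lambda_1,\dots,\lambda_d\in F$, with $d$ maximal, such that $(s_i)\mapsto\sum\lambda_is_i$ is injective on $\eta(S_t)^d$. Since $\eta(S_t)$ is infinite, Fact~\ref{fact:dp} gives $d\le n$. Put $\lambda_i=0$ for $d<i\le n$. By maximality, every $\lambda\in F$ satisfies an equation
\begin{equation}\label{eq:internal}
\lambda\cdot\big(\eta(u_0)-\eta(u_0')\big)=\sum_{i=1}^n\lambda_i\cdot\big(\eta(u_i)-\eta(u_i')\big),\qquad \eta(u_0)\ne\eta(u_0'),
\end{equation}
with all $u_i,u_i'\in S_t$. Using Skolem functions, choose $\lambda_1,\dots,\lambda_n$ with this last property as definable functions of $t$. Then choose the $u_i$ and $u'_i$ for $\lambda=\pi(x)$ as definable functions of $(x,t)\in X\times S$.

Fix $x\in X$. By Fact~\ref{fact:skolem} and weak o-minimality, for $t\in S$ near the cut these $2n+2$ functions of $t$ agree with $L$-definable functions $f_{x,1},\dots,f_{x,2n+2}$. We can choose the latter to form definable families indexed by $x$. Each $f_{x,j}$ maps a final segment of $\cO$ into $\cO$. This is clear if $S\subseteq\cO$. If $S>\cO$, it holds because the inequality $0<f_{x,j}(t)\le t$ persists across the cut.

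Put $W_x=(W(f_{x,j}))_j$, and suppose that $W_x=W_{x'}$. By Lemma~\ref{lem:germ} and \eqref{eq:large}, we have $\eta(f_{x,j}(t))=\eta(f_{x',j}(t))$ for all $j$ and all $t\in S$ near the cut. Then \eqref{eq:internal} gives $\pi(x)=\pi(x')$.

By Fact~\ref{fact:res} and saturation, all the $W_x$ belong to one definable family indexed by a power of $\bk$. So $F$ is a definable image of a definable subset of a power of $\bk$. By Fact~\ref{fact:res} and definable choice in $\bk$, it is definably isomorphic to a division ring that is $L$-definable in $\bk$. Now apply Fact~\ref{fact:opp}.
\end{proof}
\end{proposition}

\begin{definition}
A curve $\gamma:I\to F$ is a \emph{ball curve} if there is a definable family $(G_x)_{x\in I}$ of convex subgroups of $(\bE,+)$ such that $x\sim y$ is equivalent to $y-x\in G_x$ and implies $G_x=G_y$.
\end{definition}

\begin{lemma}\label{lem:ball}
If $\gamma:[0,1]\to F$ is a curve for which $x\sim y$ implies $x-y\in\co$, then its restriction to some interval is a ball curve.
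\begin{proof}
Call $x\in[\frac14,\frac34]$ \emph{bad} if $x+h\sim x$ and $x-h\not\sim x$ for some $h$. Suppose that a part $J$ of $[\frac14,\frac34]$ consists of bad points. By Lemma~\ref{lem:grid} we may assume that a witness $h(x)$ is an $L$-definable $C^1$ function on $J$, and that $|h'|$ is everywhere less than $\frac14$ or everywhere at least $\frac14$. The values of $h$ lie in $\co$ and the length of $J$ does not, so the first case holds.

Let $x$ be the midpoint of $J$. By the intermediate value theorem there are $x_1,x_2\in J$ with $x_1+h(x_1)=x$ and $x_2+h(x_2)=x_1$. Both are equivalent to $x$. As $|h'|<\frac14$, the ratios $h(x_1)/h(x)$ and $h(x_2)/h(x_1)$ are at least $\frac45$. So $x-h(x)$ lies between $x_2$ and $x$ and is equivalent to $x$, a contradiction.

By Lemma~\ref{lem:grid}, some part $J$ therefore has no bad points. For $x$ in its middle third we have $C(x)\subseteq J$. The set $G_x=C(x)-x$ is convex and symmetric. It is closed under doubling, because $x+h$ is not bad for any $h\in G_x$. So $G_x$ is a group, and $C(x)$ is a coset of it.
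\end{proof}
\end{lemma}

\subsection{Charts}

Fix a ball curve $\gamma:I\to F$. A subinterval of $I$ is \emph{thick} if its endpoints are inequivalent, and a box in $I^e$ is \emph{thick} if all its sides are thick. Every part of a thick interval $J$ is thick: if a part were contained in a coset $x+G_x$, then so would be $J$. In particular $J$ meets infinitely many classes, and the restriction of $\gamma$ to $J$ is again a ball curve. If $x$ is the midpoint of $J$, then $x+G_x\subseteq J$. We extend $\sim$ to tuples coordinatewise.

\begin{definition}
A \emph{plot} is a definable map $g$ from a thick box to $F$ such that $z\sim z'$ implies $g(z)=g(z')$. It is a \emph{chart} if the converse implication also holds. A chart is \emph{maximal} if its domain has the largest possible dimension.
\end{definition}

The curve $\gamma$ is itself a chart, and every chart has dimension at most $n$ by Fact~\ref{fact:dp}. So maximal charts exist. The restriction of a maximal chart to a thick box is again maximal. We write $z[s]$ for the tuple $z$ with its $i$-th coordinate replaced by $s$, the index $i$ being clear from the context.

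\begin{lemma}\label{lem:core}
Let $\iota:B\to F$ be a maximal chart, $g:A\to F$ a plot, and $i$ a coordinate of $A$. Then there are parts $A'$ of $A$ and $B'$ of $B$ with the following property. For all $z\in A'$ and $u\in B'$ there is $\delta>G_{z_i}$ such that, whenever $|s-z_i|\le\delta$,
\[z[s]\in A\quad\text{and}\quad g(z)-g(z[s])+\iota(u)\in\iota(B).\]
\begin{proof}
Otherwise, by Lemma~\ref{lem:grid}, no $\delta$ exists at any point of some part $A'\times B'$. Fix $z\in A'$, and let $J$ and $J'$ be the $i$-th sides of $A$ and $A'$. Consider the plot $P(s,u)=g(z[s])+\iota(u)$ on $J'\times B'$. For $c\in F$ put
\[Z_c=\{s\in J:c-g(z[s])\in\iota(B)\}.\]
This set is $\sim$-invariant in $J$ and has boundedly many convex components. Call a class \emph{extreme} for $c$ if it is the first or the last class of one of these components. The number of such classes is bounded.

We have $s\in Z_{P(s,u)}$. The class of $s$ is extreme for $P(s,u)$, because no $\delta$ exists at $(z[s],u)$. Its position among the extreme classes is a definable function of $(s,u)$ with finitely many values, so it is constant on a part of $J'\times B'$. On that part, $P(s,u)=P(s',u')$ implies $s\sim s'$, and then $u\sim u'$. So $P$ is a chart there, contradicting the maximality of $\iota$.
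\end{proof}
\end{lemma}

For a proper convex subgroup $G$, let $V(G)=\{a\in\bE:aG\subseteq G\}$. This is a convex subring, unchanged when $G$ is multiplied by a non-zero scalar. Its units preserve $G$. If $\mu$ lies in its maximal ideal, then $1/\mu\notin V(G)$ or $\mu=0$, and therefore
\begin{equation}\label{eq:kill}
\mu w\in G\quad\text{for some }w>G.
\end{equation}

\begin{proposition}\label{prop:V}
The ring $V(G_x)$ is constant on some thick interval.
\begin{proof}
Let $\iota:B\to F$ be a maximal chart. By Lemma~\ref{lem:grid} we may shrink $B$ and find a thick interval $J$ such that, for each $j$, the equality $V(G_s)=V(G_{u_j})$ holds for all or for none of the pairs $(s,u)\in J\times B$. It suffices to find one $j$ and one pair for which it holds.

Lemma~\ref{lem:core}, applied to $\gamma|_J$, gives $c\in F$ and a thick $J'\subseteq J$ with $c-\gamma(J')\subseteq\iota(B)$. Passing to a part of $J'$, write $c-\gamma(s)=\iota(u(s))$, where $u:J'\to B$ is $L$-definable and $C^2$, and each $u_j$ is monotone and either convex or concave. Then $s\sim s'$ if and only if $u(s)\sim u(s')$.

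Shrink $J'$ to a thick interval on which as many coordinates $u_j$ as possible are constant modulo $\sim$. Some coordinate $u_j$ is not, and it is then not constant modulo $\sim$ on any thick subinterval. Since $u_j$ is monotone, it follows that $s\sim s'$ if and only if $u_j(s)\sim u_j(s')$.

Let $s$ be the midpoint of $J'$, and put $a=|u_j'(s)|$. Let $w>0$ be such that $s\pm w\in J'$. By convexity or concavity, $aw$ lies between the two numbers $|u_j(s\pm w)-u_j(s)|$. Both are in $G_{u_j(s)}$ if $w\in G_s$, and both are outside it if $w\notin G_s$. Hence $a\neq0$ and $G_{u_j(s)}=aG_s$, which gives the required equality.
\end{proof}
\end{proposition}

\begin{proposition}\label{prop:G}
The group $G_x$ is constant on some thick interval.
\begin{proof}
By Proposition~\ref{prop:V} we may assume that $V(G_x)=V$ for all $x\in I$. Suppose that $G_x$ is not constant on any thick interval.

\emph{Step 1: $G_x$ is strictly monotone modulo $\sim$ on a thick interval.} Let $x$ be in the lower half of $I$. By weak o-minimality there is $\delta(x)>G_x$, with $x+\delta(x)\in I$, such that $G_y$ compares with $G_x$ in the same way for all $y$ with $C(x)<y\le x+\delta(x)$. By our supposition, the comparison is a strict inclusion. On some part $J$, its direction does not depend on $x$ and $\delta$ is continuous and $L$-definable.

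Let $x_0$ be the midpoint of $J$. Consider the $L$-definable condition on $w\ge0$ which says that $[x_0-w,x_0+w]\subseteq J$ and that $\delta>2w$ on this interval. It holds for $w\in G_{x_0}$. So it holds for some $w>G_{x_0}$, by persistence, or by continuity if $G_{x_0}=0$. Replace $I$ by the corresponding thick interval, and reverse its orientation if necessary. Then $G_x\subsetneq G_y$ whenever $C(x)<y$.

\emph{Step 2: for each $x$ in the upper half of $I$ there is $h\in G_x$ with $h>G_y$ for all $y\in I$ below $C(x)$.} Note that $G_x\ne0$. For $w>G_x$ with $x-w\in I$, choose definably a positive element $g(w)\in G_x\setminus G_{x-w}$. Near the upper edge of $G_x$, the function $g$ agrees with an $L$-definable function $\tilde g$. Since $g(w)<w$, persistence gives an interval $[w_1,w_2]$ crossing the edge on which $\tilde g$ is monotone and $\tilde g(w)<w$, with $\tilde g=g$ above the edge. Then $h=\max(\tilde g(w_1),\tilde g(w_2))$ belongs to $G_x$. For $G_x<w\le w_2$ we have $h\ge g(w)>G_{x-w}$. By Step~1, this $h$ is as required.

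\emph{Step 3: the contradiction.} On some part $J$ of the upper half of $I$, we can take the element of Step~2 to be a positive $L$-definable $C^1$ function $h(x)$. We may also assume that $h'$ lies everywhere in $\fm_V$ or everywhere outside $\fm_V$. Let $x$ be the midpoint of $J$.

If $h'$ lies outside $\fm_V$, then it has constant sign and $\mu=\min|h'|$ satisfies $1/\mu\in V$. So $w=2h(x)/\mu$ belongs to $G_x$, and $x\pm w\in J$. By the mean value theorem one of $h(x\pm w)$ is negative, which is absurd.

If $h'$ lies in $\fm_V$, then so does $\mu=\max|h'|$. By \eqref{eq:kill} there is $w>G_x$ with $x+w\in J$ and $\mu w\in G_x$. Then $h(x+w)\le h(x)+\mu w\in G_x$. But $x$ lies below $C(x+w)$, so $h(x+w)>G_x$ by the choice of $h$.
\end{proof}
\end{proposition}

\subsection{The tangent representation}\label{ssec:tangent}

Restrict $\gamma$ to a thick interval on which $G_x$ is a fixed group $G$, and put $V=V(G)$. Plots and maximal charts now refer to this restriction. An interval is thick exactly when its length is greater than $G$.

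\begin{lemma}\label{lem:absorb}
Let $\iota:B\to F$ be a maximal chart and $g:A\to F$ a plot. Then there are thick boxes $A'\subseteq A$ and $B'\subseteq B$ such that
\[g(z)-g(z')+\iota(u)\in\iota(B)\qquad\text{for all }z,z'\in A'\text{ and }u\in B'.\]
\begin{proof}
Fix a coordinate $i$ of $A$. On a part of the box given by Lemma~\ref{lem:core}, we can choose $\delta$ as a continuous $L$-definable function of $(z,u)$. Its minimum is greater than $G$. Shrink $A'$ to a thick box whose sides are shorter than this minimum. The conclusion then holds whenever $z$ and $z'$ differ only in the $i$-th coordinate.

Let $e=\dim A$ and $(A_0,B_0)=(A,B)$. For $i=1,\dots,e$, apply the above to $g|_{A_{i-1}}$, $\iota|_{B_{i-1}}$ and the coordinate $i$, and call the result $(A_i,B_i)$. Given $z,z'\in A_e$ and $u\in B_e$, pass from $z$ to $z'$ by changing the coordinates in the order $e,e-1,\dots,1$. Adding the successive differences of $g$ to $\iota(u)$ gives elements of $\iota(B_{e-1}),\dots,\iota(B_0)$ in turn.
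\end{proof}
\end{lemma}

Put $\bar\bE=\bE/G$, and write $\bar h$ for the class of a tuple $h$. Matrices over $V$ act on powers of $\bar\bE$. We use the maximum norm. A \emph{neighbourhood} of $x\in\bar\bE^d$ is a set containing $\{x+\bar h:|h|\le\delta\}$ for some $\delta>G$. We identify a thick box with its image in $\bar\bE^d$, so that a plot is a map on a subset of $\bar\bE^d$ and a chart is an injective one.

\begin{definition}
A map $f$ from a neighbourhood of $x\in\bar\bE^d$ to $\bar\bE^e$ is \emph{differentiable at $x$} if there is a matrix $M$ over $V$ with the following property. For each positive unit $\varepsilon$ of $V$ there is $\delta>G$ such that, whenever $|h|\le\delta$, the element $f(x+\bar h)-f(x)-M\bar h$ has a representative of norm at most $\varepsilon|h|$.
\end{definition}

\begin{remark}\label{rmk:calculus}
The matrix $M$ can be changed freely modulo $\fm_V$, and it is unique modulo $\fm_V$. Indeed, suppose that two such matrices differ by a unit $a$ in position $(i,j)$. Take $\varepsilon=|a|/4$, and let $h$ be $\delta$ times the $j$-th basis vector, for a small $\delta>G$. We get $a\delta/2\in G$, which is false. So there is a well-defined \emph{derivative} $Df(x)$, a matrix over $\bk_V$.

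For small $h$, the difference $f(x+\bar h)-f(x)$ has a representative of norm at most $c|h|$, for a fixed unit $c$ of $V$. Since $\delta>G$ implies $\delta/c>G$, the usual proof of the chain rule applies. Differentiability and the value of the derivative are first-order conditions.
\end{remark}

\begin{lemma}\label{lem:diff}
Every definable map $f$ from a thick box in $\bar\bE^d$ to $\bar\bE^e$ is differentiable at some point.
\begin{proof}
We may assume that the box is a cube of side $r>G$. On a part, $f$ lifts to an $L$-definable $C^2$ map $\tilde f$ with values in $\bE^e$. On a further part $Q$, each of the functions $\partial_j\tilde f_i$ and $r\,\partial_k\partial_j\tilde f_i$ lies everywhere in $V$ or everywhere outside $V$.

Suppose that $\partial_j\tilde f_i$ lies outside $V$, and let $\mu\notin V$ be the minimum of its absolute value. Choose a positive $w\in G$ with $\mu w\notin G$. Changing the $j$-th coordinate by $w$ then changes $\tilde f_i$ by an element outside $G$, although $\tilde f$ lifts $f$. So all first derivatives lie in $V$.

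If $r\,\partial_k\partial_j\tilde f_i$ lay outside $V$, then $\partial_j\tilde f_i$ would change by an element outside $V$ along a side of $Q$. So all second derivatives are bounded by $c/r$, for some $c\in V$ with $c\ge1$.

At the centre of $Q$, the error in the linear approximation of $\tilde f$ is therefore at most $d^2c|h|^2/r$. This is at most $\varepsilon|h|$ when $|h|\le\varepsilon r/(d^2c)$, and $\varepsilon r/(d^2c)>G$ for every positive unit $\varepsilon$ of $V$.
\end{proof}
\end{lemma}

\begin{proposition}\label{prop:rep}
There are $d\ge1$ and a definable unital ring homomorphism $\rho:F\to\Mat_d(\bk_V)$.
\begin{proof}
Let $\iota:B\to F$ be a maximal chart, of dimension $d$. For a plot $g$, a point $z$ of its domain, and $w\in B$, consider the partial map
\[[g,z,w]:\ z'\longmapsto\iota^{-1}\big(g(z')-g(z)+\iota(w)\big).\]
It sends $z$ to $w$. Call it \emph{smooth} if it is defined on a neighbourhood of $z$ and is differentiable at $z$.

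\emph{Step 1: for every plot $g$ and every thick $Q\subseteq B$, there are $z$ and $w\in Q$ such that $[g,z,w]$ is smooth.} Apply Lemma~\ref{lem:absorb} to $g$ and $\iota|_Q$, and fix $z_0\in A'$ and $u\in B'$. The map $h=[g,z_0,u]$ is defined on $A'$ and maps it into $Q$. By Lemma~\ref{lem:diff} it is differentiable at some $z$, and $h=[g,z,h(z)]$.

\emph{Step 2: translations.} Put $\tau_{u,w}=[\iota,u,w]$, and write $u\to w$ if $\tau_{u,w}$ is smooth. This relation is definable, and it is transitive by the chain rule. By Step~1, applied to restrictions of $\iota$, it meets every product of two thick boxes in $B$. By Lemma~\ref{lem:grid}, it therefore contains a part of every such product. Using this twice, we find thick boxes $Q$ and $Q'$ such that $u\to w$ and $w\to u$ for all $u\in Q$ and $w\in Q'$. Hence $u\to u'$ for all $u,u'\in Q$.

Fix $o\in Q$. Composing the map of Step~1 with $\tau_{w,o}$, we see that for every plot $g$ there is $z$ such that $[g,z,o]$ is smooth.

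\emph{Step 3: the ring operations.} For $\lambda\in F$ put
\[m_\lambda(x)=\iota^{-1}\big(\lambda(\iota(x)-\iota(o))+\iota(o)\big),\qquad a(x,y)=\iota^{-1}\big(\iota(x)+\iota(y)-\iota(o)\big).\]
Apply Step~2 to the plot $\lambda\iota$ on $Q$, and choose $z\in Q$ with $[\lambda\iota,z,o]$ smooth. Near $o$ we have $m_\lambda=[\lambda\iota,z,o]\circ\tau_{o,z}$, so $m_\lambda$ is differentiable at $o$.

Similarly, let $g(x,y)=\iota(x)+\iota(y)$ on $Q\times Q$, and choose $(z_1,z_2)$ with $[g,(z_1,z_2),o]$ smooth. Near $(o,o)$, the map $a$ is the composite of this map with $\tau_{o,z_1}\times\tau_{o,z_2}$. So $a$ is differentiable at $(o,o)$. Since $a(x,o)=x$ and $a(o,y)=y$, its derivative there is $(v,v')\mapsto v+v'$.

Put $\rho(\lambda)=Dm_\lambda(o)$. This map is definable. Near $o$ we have
\[m_1=\mathrm{id},\qquad m_{\lambda\mu}=m_\lambda\circ m_\mu,\qquad m_{\lambda+\mu}=a\circ(m_\lambda,m_\mu).\]
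By the chain rule, $\rho$ is a unital ring homomorphism.
\end{proof}
\end{proposition}

\subsection{The classification}

We now drop the saturation assumption.

\begin{lemma}\label{lem:unique}
Let $V,V'$ be definable convex subrings of $\bE$. Let $D$ be one of $\bk_V$, $\bk_V(i)$, $\bH(\bk_V)$, and let $D'$ be one of the corresponding rings for $V'$. If $\theta:D\to D'$ is a definable isomorphism, then $V=V'$ and $\theta$ is the identity on $\bk_V$.
\begin{proof}
We may assume that $V\subseteq V'$, so that $\fm_{V'}\subseteq\fm_V$. The set
\[\{a\in V:\theta(a+\fm_V)=a+\fm_{V'}\}\]
is a definable subring containing $\bQ$. By Lemma~\ref{lem:subring} it contains $[0,1]$, and hence $\fm_V$. So $\fm_V\subseteq\fm_{V'}$, and $V=V'$. The image of $[0,1]$ generates the field $\bk_V$, so $\theta$ fixes $\bk_V$ pointwise.
\end{proof}
\end{lemma}

\begin{theorem}\label{thm:main}
Every infinite division ring $F$ interpretable in $(\bE,\cO)$ is definably isomorphic to $\bk_V$, $\bk_V(i)$ or $\bH(\bk_V)$, for a unique definable convex subring $V$ of $\bE$.
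\begin{proof}
Uniqueness is Lemma~\ref{lem:unique}. For existence we may assume saturation. By Proposition~\ref{prop:dichotomy} and Lemma~\ref{lem:ball}, either the conclusion holds with $V=\cO$, or $F$ has a ball curve. In the second case, Propositions~\ref{prop:G} and~\ref{prop:rep} give a definable convex subring $V$ and a definable unital homomorphism $\rho:F\to\Mat_d(\bk_V)$. It is injective because $F$ is a division ring.

The scalar matrices in $\rho(F)$ form a definable subfield of $\bk_V$. Its preimage in $V$ is a definable subring containing $\bQ$, so it contains $[0,1]$ by Lemma~\ref{lem:subring}. Hence the subfield is all of $\bk_V$. Thus $\rho(F)$ is a finite-dimensional division algebra over the real closed field $\bk_V$. By Frobenius' theorem it is isomorphic to $\bk_V$, $\bk_V(i)$ or $\bH(\bk_V)$. The isomorphism is $\bk_V$-linear, and so definable.
\end{proof}
\end{theorem}

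\begin{corollary}\label{cor:biint}
Suppose that $(\bE,\cO)$ is bi-interpretable with $(\bE',\cO')\models T'_\convex$. Then there is an isomorphism of valued fields $(\bE,\cO)\to(\bE',\cO')$ that preserves definability in both directions.
\begin{proof}
By Theorem~\ref{thm:main}, the copy of $\bE'$ in $(\bE,\cO)$ may be taken to be some $\bk_V$, and the copy of $\bE$ in $(\bE',\cO')$ to be some $\bk_{V'}$. The composite copy of $\bE$ in $(\bE,\cO)$ is then $\bk_W$, where $W\subseteq V$ is the preimage of $V'$. By bi-interpretability it is definably isomorphic to $\bE$, so $W=\bE$ by Lemma~\ref{lem:unique}. Hence $V=\bE$ and $V'=\bE'$.

We thus have field isomorphisms in both directions, each carrying definable sets to definable sets. Their composite is a definable automorphism of $\bE$, so it is the identity by Lemma~\ref{lem:unique}. Finally, $\cO$ and $\cO'$ correspond to each other, since each is the smallest definable convex subring of its field (Lemma~\ref{lem:subring}).
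\end{proof}
\end{corollary}

\subsection{Some remarks and questions}

\begin{remark}
Theorem~\ref{thm:main} also applies to the fraction field of an infinite interpretable integral domain. So every such domain is definably isomorphic to a definable subring of some $\bk_V(i)$. In particular it has characteristic $0$.
\end{remark}

We have not classified interpretable groups. For power-bounded $T$, the definably semisimple ones are described in \cite{HHP2}. Theorem~\ref{thm:main} suggests what to expect in general.

\begin{question}
Is every infinite, non-abelian, definably simple group interpretable in $(\bE,\cO)$ definably isomorphic to a subgroup of $\mathrm{GL}_d(\bk_V)$, for some definable convex subring $V$?
\end{question}

\begin{question}
Does Theorem~\ref{thm:main} hold for the expansion of an o-minimal field by an arbitrary convex subring, or by all its externally definable sets?
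\end{question}

\section{The power-bounded case}\label{sec:pb}

For fields, the following is the theorem of \cite{HP,HHP}. Our proof does not rely on it.

\begin{corollary}\label{cor:pb}
If $T$ is power-bounded, then the only definable convex subrings of $\bE$ are $\cO$ and $\bE$. Up to definable isomorphism, the infinite interpretable division rings are $\bk$, $\bE$, their algebraic closures, and the quaternions over them.
\begin{proof}
A definable convex subring $V$ contains $\cO$ by Lemma~\ref{lem:subring}. It is therefore determined by the image of its group of units in the value group of $\cO$, and this image is a definable convex subgroup. The value group is o-minimal by \cite[Proposition~4.3]{D} (see also \cite[Section~4]{F}). So the subgroup is zero or everything. Now apply Theorem~\ref{thm:main}.
\end{proof}
\end{corollary}

\section{The exponential case}\label{sec:exp}

Suppose that $T$ is not power-bounded. By \cite{Mi}, there is an isomorphism of ordered groups $\exp:(\bE,+)\to(\bE^{>0},\cdot)$ that is definable in $L$ without parameters. It maps $\cO$ onto the positive units of $\cO$; see \cite[Subsection~5.1]{F}. For a convex subgroup $G\supseteq\cO$, put
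\[V_G=\{x\in\bE:|x|\le\exp(g)\text{ for some }g\in G\}.\]

\begin{corollary}\label{cor:exp}
The map $G\mapsto\bk_{V_G}$ is a bijection from the definable convex subgroups $G\supseteq\cO$ of $(\bE,+)$ onto the definable isomorphism classes of interpretable real closed fields. There are infinitely many such classes.
\begin{proof}
The set $V_G$ is a convex subring whose group of positive units is $\exp(G)$. Conversely, if $V\supseteq\cO$ is a convex subring, then the logarithms of its positive units form a convex subgroup containing $\cO$. These two constructions are mutually inverse and preserve definability. The first assertion now follows from Lemma~\ref{lem:subring} and Theorem~\ref{thm:main}. For $a>\cO$, the groups $a\cO,a^2\cO,a^3\cO,\dots$ are distinct.
\end{proof}
\end{corollary}

The groups $G=\cO$ and $G=\bE$ give the fields $\bk$ and $\bE$. Every other $G$ gives a field with no counterpart in the power-bounded case. Such a field is not o-minimal in its induced structure, because the image of $\cO$ in it is a proper convex subring.

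\begin{corollary}\label{cor:nonint}
If $T$ is exponential and $T'$ is power-bounded, then no model of $T_\convex$ is interpretable in a model of $T'_\convex$.
\begin{proof}
Suppose that $(\bE,\cO)$ is interpreted in $(\bE',\cO')\models T'_\convex$. By Corollary~\ref{cor:pb}, the real closed field $\bE$ is definably isomorphic to $\bE'$ or to the residue field of $\cO'$. Each of these has at most two convex subrings definable in $(\bE',\cO')$. But $\bE$ has infinitely many, by Corollary~\ref{cor:exp}.
\end{proof}
\end{corollary}

\end{document}
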